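\documentclass[11pt,letterpaper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\icone}{\operatorname{int.cone}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}

\title{Almost Linear Time for Bin Packing\\ with a Constant Number of Item Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bin packing with $d$ item types whose sizes and multiplicities are written
with $\log \Delta$ bits. Goemans and Rothvoss solved this problem in time
$(\log\Delta)^{2^{O(d)}}$, and recent work lowered this to
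$2^{2^{O(d)}}(\log \Delta)^{O(1)}$.

We give a deterministic algorithm with running time
$2^{O(d^2 2^d)}\cdot(\log\Delta)^{1+o(1)}$. More generally, for constant $d$ it takes
almost linear time to optimize a linear function over those sums of integer points of a
polytope $P\subseteq\R^d$ that lie in a polyhedron $Q$.

We also prove that time $2^{o(2^d)}(\log\Delta)^{O(1)}$ is impossible for bin packing under
the Exponential Time Hypothesis, and that optimum packings may need $\Omega(2^d)$ different
patterns. Thus both the exponent $1$ of $\log \Delta$ and the base $2$ of $2^d$ are best possible.
\end{abstract}

\section{Introduction}

An instance $(s,a)$ of \emph{bin packing} has $d$ item types, where type $i$ consists of
$a_i\in\Z_{\ge0}$ items of rational size $s_i\in[0,1]$. Let $\Delta\ge 4$ be an upper bound on the
multiplicities and on the denominators of the sizes. The contents of one bin form a
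\emph{pattern}, that is, an element of $\mathcal{P}:=\{x\in\Z^d_{\ge0}\mid s^Tx\le1\}$. In the
formulation of Gilmore and Gomory~\cite{GG61}, the task is to solve
\[
 \min\Big\{\sum_{x\in\mathcal{P}}\lambda_x \;\Big|\; \sum_{x\in\mathcal{P}}\lambda_x x=a,\;\;
 \lambda\in\Z_{\ge0}^{\mathcal{P}}\Big\}.
\]
We denote the optimum value by $OPT$. The input has only $O(d\log\Delta)$ bits, so neither the
patterns nor the bins can be listed one by one.

A polynomial time algorithm for $d=2$ is due to McCormick, Smallwood and
Spieksma~\cite{MSS01}. Jansen and Solis-Oba~\cite{JS11} found a packing into $OPT+1$ bins in time
$2^{2^{O(d)}}(\log\Delta)^{O(1)}$. Goemans and Rothvoss~\cite{GR20} then solved the problem exactly
in time $(\log\Delta)^{2^{O(d)}}$, and asked whether the exponent can be made independent of $d$;
see Jansen and Klein~\cite{JK20} for partial progress. Koana and Kumabe~\cite{KK26} recently
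answered this question with a $2^{d^{O(d)}}(\log\Delta)^{O(1)}$ time algorithm. The best bound so
far is the $2^{2^{O(d)}}(\log\Delta)^{O(1)}$ of Jansen, Ohnesorge and Schumacher~\cite{JOS26}, whose
algorithm also covers arbitrary polytopes, convex costs and continuous coordinates.
Both algorithms rest on two steps: (1) Split the patterns into residue classes, so that the convex
hull of each class has the integer decomposition property. (2) Solve an integer program over those
hulls. The hulls are only known implicitly, and each separation query is answered by the
ellipsoid method, whose steps in turn solve integer programs. This results in a polynomial in
$\log\Delta$ of unspecified degree. To get close to linear time, we will avoid integer hulls altogether.

Concerning lower bounds, Kowalik et al.~\cite{KLMPS24} showed under the \emph{Exponential Time
Hypothesis} (ETH) that a doubly exponential dependence on $d$ is needed if $\mathcal{P}$ is
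replaced by the integer points of a general polytope. For bin packing itself, Jansen, Ohnesorge and
Pirotton~\cite{JOP25} excluded time $(\log\Delta)^{2^{o(d)}}$. Moreover, $2^d$ different patterns
always suffice~\cite{ES06}, while $2^{\Omega(d)}$ may be necessary~\cite{JPT25}. These results
leave open whether the $2^d$ can be replaced by, say, $1.9^d$ for bin packing.

Let us fix some notation. We write $\icone(X)$ for the set of all combinations of points of $X$ with
nonnegative integer weights, $[n]:=\{1,\dots,n\}$ and $\log:=\log_2$. For a polytope $B$, let
$\width_w(B):=\max\{w^T(x-x')\mid x,x'\in B\}$. Running times refer to a random access machine and
account for the lengths of all numbers. The term $\beta^{1+o(1)}$ stands for a bound of
$C_\varepsilon\beta^{1+\varepsilon}$ for every $\varepsilon>0$, where $C_\varepsilon$ does not depend
on the dimension.

\section{Our contributions}

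Our main result is that bin packing with a fixed number of item types takes hardly longer than
reading the input.

\begin{theorem}\label{thm:bp}
An optimum solution to a bin packing instance with $d$ item types can be computed
deterministically in time $2^{O(d^22^d)}\cdot(\log\Delta)^{1+o(1)}$.
\end{theorem}

The gain over \cite{JOS26} lies in the second factor. It costs nothing in the first one, as the
algorithm of \cite{JOS26} enumerates $2^{\Theta(d^22^d)}$ sets of residue classes.
Theorem~\ref{thm:bp} is a special case of the following strengthening of the main theorem
of~\cite{GR20}.

\begin{theorem}\label{thm:main}
Let $P\subseteq\R^d$ be a polytope and $Q\subseteq\R^d$ a polyhedron, given by $m$ inequalities in
total, and let $c\in\Z^d$. Suppose that all coefficients are integers of absolute value at most
$\Delta$. In deterministic time
\[
 2^{O(d^22^d)}\cdot m\cdot(\log\Delta)^{1+o(1)}
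\]
one can either decide that $\icone(P\cap\Z^d)\cap Q$ is empty, or compute a point $y$ of this set,
written as an integer conic combination of at most $(d+1)2^d$ points of $P\cap\Z^d$. If $c$ attains
a minimum over this set, then $y$ is a minimizer.
\end{theorem}

For fixed $d$, the algorithm needs just $O((\log\log\Delta)^2)$ lattice basis reductions and linear
programs, all in constant dimension.

To describe the method, suppose that we are looking for a combination $\sum_{j=1}^n\lambda_jx_j$.
We replace the product $\lambda_jx_j$ by a new variable $y_j\in\R^d$ and work with vectors
$z=(y_j,\lambda_j)_{j\in[n]}\in\R^N$, where $N:=n(d+1)$. Such aggregated variables also appear in
\cite{KK26,JOS26}, but we constrain them only by the inequalities of $P=\{x\mid Ax\le b\}$ itself.
We call a polytope $R\subseteq\R^N$ a \emph{relaxation} if all its points satisfy
\[
 Ay_j\le\lambda_jb\quad\text{and}\quad\lambda_j\ge1\qquad\forall j\in[n].
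\]
A point $z\in R\cap\Z^N$ is \emph{pure} if $y_j/\lambda_j\in\Z^d$ for all $j$. A \emph{solution} is a
point $z\in R\cap\Z^N$ together with a representation of each $y_j$ as a sum of $\lambda_j$ points of
$P\cap\Z^d$, at most $d+1$ of which are different. The pure points form a highly nonconvex set.
Nevertheless, they obey a flatness theorem.

\begin{theorem}[Structure Theorem]\label{thm:structure}
Let $R$ be a relaxation contained in an affine subspace $E\subseteq\R^N$, and let $c\in\Z^N$. Suppose
that $P$, $R$ and $E$ are given by $m$ constraints in total, and that all data are $\beta$-bit integers.
In time $N^{O(N)}m\beta^{1+o(1)}$ one can compute a set $\mathcal{H}$ of $O(N^8)$ hyperplanes, and
possibly a solution $\hat z$, such that
\begin{enumerate}
\item[(1)] no hyperplane in $\mathcal{H}$ contains $E$, and their coefficients have $N^{O(1)}\beta$ bits;
\item[(2)] if a pure point $z$ lies on none of the hyperplanes, then a solution $\hat z$ was computed and
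$c^T\hat z\le c^Tz$.
\end{enumerate}
\end{theorem}

Note that the number of hyperplanes is independent of $\beta$. Theorem~\ref{thm:main} follows by
recursing on each of them, as in Lenstra's algorithm~\cite{Len83}. Section~\ref{sec:scheduling}
contains consequences for scheduling. Finally, in Section~\ref{sec:lower} we show that the term $2^d$
cannot be avoided.

\begin{theorem}\label{thm:lower}
For every $d\ge7$ there is a bin packing instance with $d$ item types in which each optimum packing
uses more than $2^{d-7}$ different patterns. Moreover, unless ETH fails, bin packing cannot be solved in
time $2^{o(2^d)}\cdot(\log\Delta)^{O(1)}$.
\end{theorem}

So under ETH the best possible dependence on $d$ is $2^{2^{d\pm O(\log d)}}$, where previously only
$2^{2^{\Theta(d)}}$ was known.

\section{Preliminaries}

We collect the tools that we need, paying attention to the lengths of numbers. Throughout this section,
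all dimensions are at most $N$, where $N\ge2$, and all input numbers are rationals with $\beta$ bits.
The first tool bounds the number $n$ of blocks.

\begin{theorem}[Eisenbrand and Shmonin~\cite{ES06}]\label{thm:ES}
For a polytope $P\subseteq\R^d$, each element of $\icone(P\cap\Z^d)$ is an integer conic combination of at
most $2^d$ points of $P\cap\Z^d$.
\end{theorem}

Arithmetic operations and extended gcds take time $\beta^{1+o(1)}$~\cite{Sch71}. Gaussian elimination
and the Hermite normal form, including its unimodular multiplier, need $N^{O(1)}$ such operations on
numbers with $N^{O(1)}\beta$ bits; see \cite{HM91} and \cite[Section~5.3]{Sch86}. Hence in time
$N^{O(1)}\beta^{1+o(1)}$ we can decide whether an affine subspace $E$ contains an integer point and, if
so, find an affine automorphism of the integer lattice that maps $E$ to $\R^k\times\{0\}$. An optimum
vertex of a polytope with $m$ constraints can be found in time $N^{O(N)}m\beta^{1+o(1)}$ by the
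deterministic algorithm of Chazelle and Matou\v{s}ek~\cite{CM96}. Next, we need three results on lattices.

\begin{theorem}\label{thm:lattices}
Let $\Lambda\subseteq\Q^k$ be a lattice of rank $k$, given by a basis.
\begin{enumerate}
\item[(i)] \textup{(Novocin, Stehl\'e and Villard~\cite{NSV11})} A basis with
$\prod_i\|b_i\|_2\le2^{O(k^2)}\det\Lambda$ can be computed in time $N^{O(1)}\beta^{1+o(1)}$.
\item[(ii)] \textup{(Kannan~\cite{Kan87})} A shortest nonzero vector can be computed in time
$N^{O(N)}\beta^{O(1)}$.
\item[(iii)] \textup{(Banaszczyk~\cite{Ban93})} The $k$th successive minimum of $\Lambda$, multiplied by
the length of a shortest nonzero vector of the dual lattice, is at most $k$.
\end{enumerate}
\end{theorem}

The approximation factor in (i) is too weak for us, while (ii) is too slow. But they can be combined.

\begin{lemma}\label{lem:basis}
Given a nonsingular $G\in\Q^{k\times k}$, one can find in time $N^{O(N)}\beta^{1+o(1)}$ a basis
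$g_1,\dots,g_k$ of $\Z^k$ and a vector $w\in\Z^k\setminus\{0\}$, all with $N^{O(1)}\beta$ bits, such that
$\|G^Tw\|_2\cdot\|G^{-1}g_i\|_2\le4k^{3/2}$ for all $i$.
\end{lemma}

\begin{proof}
We first explain how to find a nonzero lattice vector that is at most twice as long as a shortest one.
We may assume that the lattice has full rank, by adding very long vectors from its orthogonal complement.
Compute a basis with $\prod_i\|b_i\|_2\le D\det\Lambda$, where $D=2^{O(k^2)}$, and scale it so that
$1\le\min_i\|b_i\|_2\le2$. Each $b_i$ has distance at least $\|b_i\|_2/D$ from the span of the others.
Hence every vector $v=\sum_i\xi_ib_i$ satisfies $|\xi_i|\cdot\|b_i\|_2\le D\|v\|_2$. In particular, basis
vectors longer than $2D$ do not occur in a shortest vector, and we delete them. We round the others to
$O(k^2)$ bits, with an error of at most $1/(3kD)$ each. This moves every $v$ by at most $\|v\|_2/3$. So
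Kannan's algorithm for the rounded basis, which takes time $N^{O(N)}$, yields a $2$-approximation. Its
coefficients $\xi_i$ have $O(k^2)$ bits. After dividing them by their gcd, we can complete the vector to a
basis in time $N^{O(1)}\beta^{1+o(1)}$.

Applying this to $G^T\Z^k$ gives $w$. Now consider the dual lattice $G^{-1}\Z^k$ and let $\mu$ be its $k$th
successive minimum. We find an approximately shortest vector, project orthogonally to it, and repeat. In
each of the $k$ rounds the numbers get longer by a factor of $N^{O(1)}$, which the time bound allows. Each
projected lattice has a nonzero vector of length at most $\mu$. Thus we obtain a basis whose
Gram--Schmidt vectors have length at most $2\mu$. After size reduction, its elements $G^{-1}g_i$ have
length at most $2\sqrt{k}\mu$, and Theorem~\ref{thm:lattices}(iii) gives the inequality. The bound on the
number of bits follows from $\mu\le\max_i\|G^{-1}e_i\|_2$ and $\|G^Tw\|_2\le2\|G^Te_1\|_2$.
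\end{proof}

Let $E$ be a rational affine subspace that contains an integer point. A \emph{lattice box} of $E$ is a
parallelepiped
\[
 Z=\Big\{\sum_{i=1}^k\alpha_ig_i\;\Big|\;|\alpha_i|\le1\;\;\forall i\in[k]\Big\},
\]
where $g_1,\dots,g_k$ is a basis of the lattice of integer vectors in $E-E$. For every $p\in E$, rounding
in this basis gives an integer point in $p+Z$. The next lemma is the main step of Lenstra's
algorithm~\cite{Len83}. We prove it in order to verify the running time. Set
\[
 \omega:=64N^5\qquad\text{and}\qquad\gamma:=16N^2 .
\]

\begin{lemma}\label{lem:flat}
Let $E$ be as above and let $B\subseteq E$ be a nonempty polytope with $m$ constraints. In time
$N^{O(N)}m\beta^{1+o(1)}$ one can find one of the following, with $N^{O(1)}\beta$ bits:
\begin{enumerate}
\item[(a)] an integer vector $w$ such that $w^Tx$ is not constant on $E$ and $\width_w(B)\le\omega$;
\item[(b)] a point $p$ and a lattice box $Z$ of $E$ such that $p+Z+\frac1\gamma(B-B)\subseteq B$.
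\end{enumerate}
\end{lemma}

\begin{proof}
After an affine automorphism of the integer lattice we may assume that $E=\R^k$. For $k=0$, outcome (b)
is trivial. Otherwise take a vertex $p_0$ of $B$. For $i=1,\dots,k$, choose a nonzero affine function
$f_i$ with integer coefficients that vanishes on $p_0,\dots,p_{i-1}$, and a vertex $p_i$ maximizing $|f_i|$
over $B$. If $f_i(p_i)=0$, then the linear part of $f_i$ satisfies (a). If this never happens, then the map
$x\mapsto(f_i(x)/f_i(p_i))_{i\in[k]}$ sends $B$ into $[-1,1]^k$ and sends the simplex spanned by
$p_0,\dots,p_k$ to one of volume $1/k!$. As long as a vertex of $B$ has a barycentric coordinate outside
of $[-2,2]$, we exchange it for the corresponding $p_i$. This at least doubles the volume of the simplex, so
it happens at most $\log(2^kk!)$ times. Altogether we solve $N^{O(1)}$ linear programs.

Let $G$ be the matrix with columns $p_i-p_0$, and measure lengths by $\|x\|:=\|G^{-1}x\|_2$. Then $B$ has
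diameter at most $4\sqrt k$, and it contains the ball of radius $r:=1/(2k^{3/2})$ around the barycenter $p$
of the simplex. Take $g_1,\dots,g_k$ and $w$ from Lemma~\ref{lem:basis}. If $\|g_i\|\le r/(2k)$ for all
$i$, then all vectors in $Z$ and in $\frac1\gamma(B-B)$ have length at most $r/2$, which gives (b).
Otherwise $\|G^Tw\|_2\le16k^4$, and so $\width_w(B)\le4\sqrt k\cdot16k^4\le\omega$.
\end{proof}

As in \cite{GR20}, a parallelepiped inside of $P$ lets us distribute weight to its vertices.

\begin{lemma}\label{lem:split}
Let $F\subseteq\R^d$ be a rational affine subspace that contains an integer point, and let $Z$ be a lattice
box of $F$. Let $y\in\Z^d$ and $\lambda\in\Z_{\ge1}$ be such that $x:=y/\lambda\in F$ and $x+Z\subseteq P$.
Then in time $N^{O(1)}\beta^{1+o(1)}$ one can write $y$ as a sum of $\lambda$ points of $P\cap\Z^d$, at most
$d+1$ of which are different.
\end{lemma}

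\begin{proof}
Write $x=x^0+\sum_i\alpha_ig_i$ with $x^0\in F\cap\Z^d$ and $0\le\alpha_i<1$. Since $y-\lambda x^0$ is an
integer vector in $F-F$, all numbers $\lambda\alpha_i$ are integers. Sort the basis so that
$\alpha_1\ge\dots\ge\alpha_k$, and put $\alpha_0:=1$ and $\alpha_{k+1}:=0$. Then
\[
 y=\sum_{i=0}^k\lambda(\alpha_i-\alpha_{i+1})\cdot(x^0+g_1+\dots+g_i).
\]
The weights are nonnegative integers with sum $\lambda$, and all the points lie in $x+Z$.
\end{proof}

\section{Proof of the structure theorem}\label{sec:structure}

Here is the idea. Unless $R$ is flat, it has an integer point $\hat z$ that lies deep inside. If every
average $\hat x_j=\hat y_j/\hat\lambda_j$ has room for a lattice box in $P$, then $\hat z$ is a solution by
Lemma~\ref{lem:split}. Otherwise $P$ is flat near some $\hat x_j$. As $\hat z$ is deep, no point of $R$ has
much larger slacks than $\hat z$. One would like to conclude that $x_j=y_j/\lambda_j$ lies near $\hat x_j$ for
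every pure point $z$, and hence on one of few hyperplanes. This fails if $\lambda_j$ is much smaller than
$\hat\lambda_j$, and we cannot afford to guess the magnitudes of the weights. Instead we will see that even a
wrong guess disposes of a whole cone of magnitudes, and that $n+1$ well chosen guesses dispose of all of them.

Fix $L=N^{O(1)}\beta$ with $L\ge4$ such that $\|z\|_\infty\le2^L$ and $|c^T(z-z')|\le2^L$ for all
$z,z'\in R$. Such an $L$ exists by Cramer's rule. Let
\[
 \Gamma:=\big\{v=(v_0,\dots,v_n)\in\Z^{n+1}\;\big|\;v_0=0\text{ and }0\le v_j\le L\;\;\forall j\in[n]\big\}.
\]
The \emph{magnitude} of a point $z\in R$ is the vector $v(z)\in\Gamma$ with
$v(z)_j:=\lceil\log\lambda_j\rceil$ for $j\in[n]$. For $u\in\Z^{n+1}$ and $j\in\{0,\dots,n\}$ we define the
\emph{sector}
\[
 S_j(u):=\big\{v\in\Gamma\;\big|\;v_j-u_j\ge v_i-u_i\;\;\forall i\in\{0,\dots,n\}\big\}.
\]
The first lemma shows that every guess $u$ settles one of its sectors, though we have no control over which.

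\begin{lemma}\label{lem:sector}
In the setting of Theorem~\ref{thm:structure}, let $u\in\Gamma$. In time $N^{O(N)}m\beta^{1+o(1)}$ one can
compute an index $j\in\{0,\dots,n\}$, a set of $O(N^7)$ hyperplanes satisfying (1), and possibly a solution,
such that (2) holds for all pure points $z$ with $v(z)\in S_j(u)$.
\end{lemma}

\begin{proof}
For $j\in[n]$, let $V_j\subseteq\R^{d+1}$ be the linear span of $\{(y_j,\lambda_j)\mid z\in E\}$, and let
$F_j:=\{x\in\R^d\mid(x,1)\in V_j\}$. Then $y_j/\lambda_j\in F_j\cap P$ for all $z\in R$. We may assume that
$E$ and all $F_j$ contain integer points, since otherwise no point is pure.

Put $\nu_i:=2^{u_i}$ and $R^0:=\{z\in R\mid\lambda_i\le\nu_i\;\forall i\in[n]\}$. Every $z\in R$ with
$v(z)\in S_0(u)$ lies in $R^0$. So if $R^0$ is empty, we return $j=0$ and no hyperplanes. Otherwise let $z^0$
be a vertex minimizing $c$ over $R^0$, and for $\tau>0$ define
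\[
 B_\tau:=\big\{z\in R\;\big|\;\lambda_i\le2\nu_i\;\;\forall i\in[n],\;\;c^Tz\le c^Tz^0+\tau\big\}.
\]

\noindent\textbf{Claim.} \emph{With at most $n+1$ applications of Lemma~\ref{lem:flat} one can find either
a solution in $B_\tau$, or an index $j$ and $O(N^7)$ hyperplanes, none containing $E$, that cover all pure points
$z$ with $v(z)\in S_j(u)$ and $c^Tz\le c^Tz^0+2\tau$.}

\smallskip\noindent\textbf{Proof of claim.}
Call $z\in R$ \emph{$j$-relevant} if it is pure, $v(z)\in S_j(u)$ and $c^Tz\le c^Tz^0+2\tau$. For such a point
set $t:=2^{v(z)_j-u_j}$. By the definition of a sector, $t\ge1$ and $\lambda_i\le t\nu_i$ for all $i\in[n]$.
Therefore
\begin{equation}\label{eq:shrink}
 z':=\Big(1-\frac1{2t}\Big)z^0+\frac1{2t}\,z\;\in\;B_\tau .
\end{equation}
Moreover, $t=1$ if $j=0$, and $\lambda_j>t\nu_j/2$ if $j\ge1$.

Apply Lemma~\ref{lem:flat} to $B_\tau\subseteq E$. Suppose that it returns a vector $w$. By \eqref{eq:shrink},
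every $0$-relevant point satisfies $|w^T(z-z^0)|=2|w^T(z'-z^0)|\le2\omega$. As $w^Tz$ is an integer,
$4\omega+1$ hyperplanes cover those points, and we are done.

Otherwise, rounding $p$ gives an integer point $\hat z$ with
\begin{equation}\label{eq:deep}
 \hat z+\tfrac1\gamma(B_\tau-B_\tau)\subseteq B_\tau .
\end{equation}
For each $j\in[n]$ let $\hat x_j:=\hat y_j/\hat\lambda_j$, and apply Lemma~\ref{lem:flat} to the
\emph{Macbeath region}
\[
 M_j:=\big\{x\in F_j\;\big|\;|A_i(x-\hat x_j)|\le b_i-A_i\hat x_j\text{ for all rows }i\big\}\subseteq F_j\cap P,
\]
which contains $\hat x_j$ and is symmetric around it. Suppose that outcome (b) occurs for every $j$. If
$p+Z\subseteq M_j$, then $2\hat x_j-p+Z\subseteq M_j$ by symmetry, and $\hat x_j+Z\subseteq M_j$ by convexity.
So Lemma~\ref{lem:split} turns $\hat z$ into a solution.

In the remaining case we have an index $j\in[n]$ and an integer vector $w$, not constant on $F_j$, with
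$\width_w(M_j)\le\omega$. Let $z$ be $j$-relevant and $x:=y_j/\lambda_j\in F_j\cap P\cap\Z^d$. Fix a row $i$ and
consider the linear function $\sigma(z):=\lambda_jb_i-A_iy_j$, which is nonnegative on $R$. By
\eqref{eq:shrink} and \eqref{eq:deep} we have $\sigma(\hat z+(\hat z-z')/\gamma)\ge0$, that is,
$\sigma(z')\le(\gamma+1)\sigma(\hat z)$. It follows that
\[
 \frac{\nu_j}{4}(b_i-A_ix)\;\le\;\frac{\sigma(z)}{2t}\;\le\;\sigma(z')\;\le\;(\gamma+1)\,\sigma(\hat z)
 \;\le\;2\nu_j(\gamma+1)(b_i-A_i\hat x_j).
\]
The point is that the unknown factor $t$ has cancelled. With $\kappa:=8(\gamma+1)$ we get
$0\le b_i-A_ix\le\kappa(b_i-A_i\hat x_j)$, and so $|A_i(x-\hat x_j)|\le\kappa(b_i-A_i\hat x_j)$. This holds for all
rows, hence $\hat x_j+(x-\hat x_j)/\kappa\in M_j$ and $|w^T(x-\hat x_j)|\le\kappa\omega$. Since $w^Tx$ is an integer,
$z$ lies on one of the $O(N^7)$ hyperplanes
\[
 w^Ty_j=r\lambda_j\qquad\text{with }r\in\Z\text{ and }|r-w^T\hat x_j|\le\kappa\omega .
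\]
If such an equation were valid on $E$, then it would be valid on $V_j$, and $w^Tx$ would be constant on $F_j$.
This proves the claim.

\smallskip
We use the claim for $\tau=2^\ell$ with $\ell\in\{-1,0,\dots,L\}$. If it returns hyperplanes for $\ell=L$, then the
restriction on $c^Tz$ is void and we are done. If it returns a solution $\hat z$ for $\ell=-1$, then each integer
point $z\in R^0$ has $c^Tz\ge c^Tz^0\ge c^T\hat z-\frac12$, and so $c^Tz\ge c^T\hat z$. In this case we return $j=0$,
the solution $\hat z$ and no hyperplanes. Otherwise, $O(\log L)$ bisection steps find an $\ell$ such that the claim
returns an index $j$ with hyperplanes for $\ell$, and a solution $\hat z$ for $\ell+1$. (This does not require the
answers to be monotone.) A pure point $z$ with $v(z)\in S_j(u)$ that avoids these hyperplanes satisfies
$c^Tz>c^Tz^0+2^{\ell+1}\ge c^T\hat z$, as required.

All polytopes above have $O(m+N)$ constraints whose coefficients have $N^{O(1)}\beta$ bits. This gives the running time
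and the length bound in (1).
\end{proof}

Handling the objective by locating the scale at which flatness is lost goes back to Eisenbrand~\cite{Eis03}.

It remains to choose the guesses. Behind the next lemma are the max-plus versions of the centerpoint theorem and of
Helly's theorem; see Gaubert and Meunier~\cite{GM10} for this kind of convexity. The function $\Phi$ below is the one
that defines tropical medians~\cite{CJ24}, and discarding cones at balanced points is the strategy that Chen, Li and
Yannakakis~\cite{CLY24} use to find fixed points of contractions.

\begin{lemma}\label{lem:cover}
Suppose that an oracle assigns an arbitrary index $j(u)\in\{0,\dots,n\}$ to each $u\in\Gamma$. With $O(n^2\log L)$ queries
and additional time $(n\log L)^{O(n)}$ one can find at most $n+1$ queried points $u$ whose sectors $S_{j(u)}(u)$ cover
$\Gamma$.
\end{lemma}

\begin{proof}
Call $u\in\Gamma$ a \emph{center} of a nonempty set $U\subseteq\Gamma$ if $|U\cap S_j(u)|\ge|U|/(n+1)$ for all
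$j\in\{0,\dots,n\}$. To see that centers exist, consider
\[
 \Phi(u):=\sum_{v\in U}\Big((n+1)\max_{0\le i\le n}(v_i-u_i)-\sum_{i=0}^n(v_i-u_i)\Big),\qquad u\in\Z^{n+1}.
\]
This function takes values in $\Z_{\ge0}$ and is invariant under adding $\one$. So it has a minimizer $u$ with $u_0=0$.
Decreasing $u_j$ by one raises the maximum exactly for the points $v\in S_j(u)$. Hence
\[
 0\le\Phi(u-e_j)-\Phi(u)=(n+1)\,|U\cap S_j(u)|-|U|\qquad\forall j\in\{0,\dots,n\}.
\]
In particular all sectors are nonempty. A point of $S_0(u)$ shows that $u\ge0$, and a point of $S_j(u)$ shows that
$u_j\le L$. Thus $u\in\Gamma$, and $u$ is a center.

We start with $U:=\Gamma$. While $U\ne\emptyset$, we query a center $u$ of $U$ and remove $S_{j(u)}(u)$ from $U$. As
$|\Gamma|=(L+1)^n$, this ends after $q=O(n^2\log L)$ queries. Then we drop redundant sectors one at a time. Suppose that
more than $n+1$ sectors remain. For each of them pick a private point, covered by no other remaining sector, and let $p$
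be a center of the set of private points. Some remaining sector $S_j(u)$ contains $p$. Then $S_j(p)\subseteq S_j(u)$,
because $v_j-v_i\ge p_j-p_i\ge u_j-u_i$ for $v\in S_j(p)$. But $S_j(p)$ contains at least two private points, which is a
contradiction.

For the running time, let $U$ be the complement of at most $q$ sectors, and let $u\in\Gamma$. We show how to evaluate $|U|$ and
$\Phi(u)$. The hyperplanes $v_i-v_h=u'_i-u'_h\pm\frac12$, where $u'$ is $u$ or a queried point, cut the space $v_0=0$ into
$(nq)^{O(n)}$ cells, which we list by inserting one hyperplane at a time. The points of $\Gamma$ in one cell lie all inside or
all outside of $U$, and the summand of $\Phi$ is affine on them. They are the integer solutions of a system of difference
constraints $v_i-v_h\le r_{ih}$. A polynomial can be summed over such a set one variable at a time. Distinguish the at most
$n^2$ cases of which lower bound and which upper bound on this variable are the strongest, breaking ties by index, and require
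that the former does not exceed the latter. Each case is again described by difference constraints, and the formulas for power
sums yield a polynomial in the other variables whose degree is larger by at most one. So each cell takes time
$n^{O(n)}(\log L)^{O(1)}$.

Finally, $\Phi$ is discretely midpoint convex in the sense of \cite{Mur03}:
\[
 \Phi\big(\lceil\tfrac{u+u'}2\rceil\big)+\Phi\big(\lfloor\tfrac{u+u'}2\rfloor\big)\le\Phi(u)+\Phi(u').
\]
Indeed, the linear terms agree. If for some $v$ the two maxima on the right are $g$ and $g'$, then those on the left are at most
$\lfloor\frac{g+g'}2\rfloor$ and $\lceil\frac{g+g'}2\rceil$. Consequently, once $u_1,\dots,u_{i-1}$ are fixed, the minimum of
$\Phi$ over $u_{i+1},\dots,u_n\in\{0,\dots,L\}$ is a convex function of $u_i$. So nested binary search minimizes $\Phi$ over
$\Gamma$ with $O(\log L)^n$ evaluations.
\end{proof}

The two lemmas fit together as follows.

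\begin{proof}[Proof of Structure Theorem~\ref{thm:structure}]
We run Lemma~\ref{lem:cover} with Lemma~\ref{lem:sector} as the oracle. Let $\mathcal{H}$ consist of the hyperplanes that belong to
the at most $n+1$ selected queries, and let $\hat z$ be the best solution found, if there is any. Then $|\mathcal{H}|=O(N^8)$ and (1)
holds. The magnitude of every pure point lies in a selected sector, which gives (2). The queries take total time
$N^{O(N)}m\beta^{1+o(1)}$. Since $(\ln L)^r\le r!\cdot L$ for every integer $r\ge0$, the additional time is at most $N^{O(N)}\beta$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\icone(P\cap\Z^d)\cap Q$ is nonempty. Take a point of this set, optimum if an optimum exists. By
Theorem~\ref{thm:ES} it has the form $\sum_{j=1}^n\lambda_jx_j$ with $n\le2^d$, $x_j\in P\cap\Z^d$ and $\lambda_j\in\Z_{\ge1}$.
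We try all values of $n$ and keep the best result. The case $n=0$ amounts to testing whether $0\in Q$, so let $n\ge1$.

Cramer's rule gives $\|x_j\|_\infty\le d!\Delta^d$. If we keep the points $x_j$ fixed, then the admissible weights are the solutions of
an integer program with $n$ variables whose coefficients have $N^{O(1)}\log\Delta$ bits. By the standard bound on the size of feasible
and of optimum solutions \cite[Section~17.1]{Sch86}, we may assume that $\lambda_j\le2^{L_0}$ for a known $L_0=N^{O(1)}\log\Delta$.
Then $z^*:=(\lambda_jx_j,\lambda_j)_{j\in[n]}$ is a pure point of the relaxation
\[
 R:=\Big\{z\in\R^N\;\Big|\;Ay_j\le\lambda_jb\text{ and }1\le\lambda_j\le2^{L_0}\;\;\forall j\in[n],\;\;
 \sum_{j=1}^ny_j\in Q\Big\}.
\]
As the objective we use $\sum_jc^Ty_j$.

We define a recursive procedure whose input is a nonempty affine subspace $E$, starting with $E=\R^N$. It applies
Theorem~\ref{thm:structure} to $R\cap E$, calls itself on each nonempty $E\cap H$ with $H\in\mathcal{H}$, and returns the best solution
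that it has seen. By (1), each call lowers the dimension. By (2) and induction on $\dim E$, for every pure point of $R\cap E$ the
procedure returns a solution that is at least as good. In particular this applies to $z^*$. Conversely, any solution yields a point of
$\icone(P\cap\Z^d)\cap Q$ with a representation of support at most $n(d+1)$. So the algorithm is correct.

The recursion tree has depth at most $N$ and degree $O(N^8)$, hence $N^{O(N)}$ nodes. On each level the numbers get longer by a factor
of $N^{O(1)}$, so they never exceed $N^{O(N)}\log\Delta$ bits. Every node has $O(Nm)$ constraints. The total time for one value of $n$
is therefore
\begin{equation}\label{eq:time}
 N^{O(N)}\cdot m\cdot(\log\Delta)^{1+o(1)},
\end{equation}
and the theorem follows from $N\le(d+1)2^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bp}]
Take $P:=\{(x,1)\mid0\le x\le a,\;s^Tx\le1\}$ and $Q:=\{a\}\times\R$, and minimize the last coordinate. After clearing denominators
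there are $O(d)$ inequalities with coefficients bounded by $\Delta^d$.
\end{proof}

It matters here that Theorem~\ref{thm:main} optimizes directly. A binary search over the number of bins would cost another factor of
$\log\Delta$.

The proof shows that time \eqref{eq:time} suffices to compete with all combinations of support $n$. Jansen, Ohnesorge and
Pirotton~\cite[Theorem~2]{JOP26} proved that each instance with $d$ distinct sizes in $(0,1]$ has a packing into at most $OPT+1$ bins
with at most $33(d+1)+1$ different patterns. Trying only those values of $n$ gives $N=O(d^2)$, and we obtain the following improvement
of~\cite{JS11}.

\begin{corollary}
For $d\ge2$ distinct positive sizes, a packing into at most $OPT+1$ bins can be computed in time
$2^{O(d^2\log d)}\cdot(\log\Delta)^{1+o(1)}$.
\end{corollary}

\section{High multiplicity scheduling}\label{sec:scheduling}

Section~\ref{sec:structure} looks at the inequalities of $P$ for one block at a time. Hence Theorem~\ref{thm:structure} remains true,
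with the same proof, if every block has its own polytope. This allows several types of bins or machines.

\begin{theorem}\label{thm:types}
Let $P_1,\dots,P_q\subseteq\R^d$ be polytopes, $Q\subseteq\R^{qd}$ a polyhedron and $c\in\Z^{qd}$, with $m$ and $\Delta$ as in
Theorem~\ref{thm:main}. In time $(q2^d)^{O(qd2^d)}\cdot m\cdot(\log\Delta)^{1+o(1)}$ one can find $(y^1,\dots,y^q)\in Q$ with
$y^i\in\icone(P_i\cap\Z^d)$ for all $i$, together with the combinations, or decide that there is none. The result minimizes $c$ whenever a
minimum exists.
\end{theorem}

\begin{proof}
Try all $(n_1,\dots,n_q)\in\{0,\dots,2^d\}^q$. Use $n_i$ blocks for the polytope $P_i$, and let $y^i$ be the sum of their vectors $y_j$.
Then argue as in Section~\ref{sec:main}, with $N\le q(d+1)2^d$.
\end{proof}

For \emph{cutting stock} with capacities $w_1,\dots,w_q$, take $P_i:=\{(x,1)\mid0\le x\le a,\;s^Tx\le w_i\}$. The last coordinate of $y^i$
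counts the bins of type $i$, so costs, demands and limited supplies are all linear. For jobs with release times and deadlines, Goemans and
Rothvoss~\cite[Section~6]{GR20} describe the job vectors that fit on one machine, with or without preemption, by polytopes with $O(d^2)$ integer
variables and constraints and with coefficients of size $O(\Delta)$. So for fixed numbers of job types and machine types, a schedule of minimum machine
cost can be found in time $(\log\Delta)^{1+o(1)}$ as well.

\section{The base 2 is tight}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Like Kowalik et al.~\cite{KLMPS24}, we store the numbers of a subset sum instance in the integer
points of a polytope of logarithmic dimension. Their polytope has exponentially many inequalities, whereas in bin packing each inequality costs an item
type. So our main task is to store $2^{k-2}$ arbitrary numbers in a \emph{$k$-simplex}, by which we mean a nonempty polytope in $\R^k$ given by $k+1$
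inequalities. We begin with two simple facts.

\begin{lemma}\label{lem:perturb}
Let $\{x\in\R^k\mid Ax\le b\}$ be a nonempty polytope with integer data bounded by $\Delta$, and let $D:=k!\Delta^k$. If the entries of $A'-A$ have absolute
value at most $1/(5kD(\Delta+1))$, then the system $A'x\le b+\frac12\one$ defines a bounded set with the same integer points, and these points satisfy it
strictly.
\end{lemma}

\begin{proof}
By Cramer's rule, $\{x\mid Ax\le\one\}\subseteq[-D,D]^k$. Hence $\max_iA_ix\ge\|x\|_\infty/D$ and $\max_iA'_ix\ge\|x\|_\infty/(2D)$ for all $x$. So a solution of
either system has $\|x\|_\infty\le2D(\Delta+1)$, and then $\|Ax-A'x\|_\infty\le\frac25$. The claim follows because $Ax-b$ is integral for integral $x$.
\end{proof}

It is known that singular matrices are products of projections~\cite{Erd67} and of nilpotent matrices~\cite{Wu87}. We need a version that controls the size of the
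factors. Let $J:=\diag(1,\dots,1,0)$.

\begin{lemma}\label{lem:nilpotent}
Let $k\ge2$ and let $C\in\Q^{k\times k}$ have rank $k-1$ and $\beta$-bit entries. In polynomial time one can write $C$ as a product of $4k-2$ nilpotent rational matrices
with $k^{O(1)}\beta$ bits.
\end{lemma}

\begin{proof}
We have $J=\Sigma\Sigma^T$, where $\Sigma$ has ones on the superdiagonal and zeros elsewhere. A projection of rank $k-1$ is similar to $J$, so it suffices to write $C$ as a
product of $2k-1$ such projections. Choose a basis $g_1,\dots,g_k$ with $Cg_k=0$. The first projection kills $g_k$ and fixes the other $g_i$. It remains to move the independent
tuple $(g_1,\dots,g_{k-1})$ to the independent tuple $(Cg_1,\dots,Cg_{k-1})$.

Suppose that we replace one entry of an independent $(k-1)$-tuple by a vector outside of the span of the tuple. This step is carried out by a projection of rank $k-1$, namely the
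map that fixes the new tuple and sends the old entry to the new one. The reverse step is of the same kind. Now for $i=1,\dots,k-1$, replace the $i$th entries of both tuples by one
common vector that avoids both current spans. A unit vector or a sum of two unit vectors will do. After that the two tuples agree, so $2(k-1)$ steps lead from the first to the second.
\end{proof}

The key step is to merge two simplices at the price of a single extra inequality. This works because a suitable unimodular map makes $k$ of their $k+1$ facets almost parallel.

\begin{lemma}\label{lem:glue}
Let $k\ge2$. Given two $k$-simplices with nonempty sets $X_1,X_2$ of integer points and an integer $p\ge2$, all data being $\beta$-bit integers, one can compute in polynomial time a
$(k+1)$-simplex with $k^{O(1)}\beta$ bits whose set of integer points is
\[
 (X_1\times\{0\})\cup(U^{-1}X_2\times\{1\})
\]
for a unimodular matrix $U\equiv I\pmod p$.
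\end{lemma}

\begin{proof}
Write the $i$th simplex as $B_ix\le b_i$, $f_i^Tx\le\eta_i$, with $B_i\in\Z^{k\times k}$. Boundedness implies that $B_i$ is nonsingular. After swapping two rows we may assume that
$\det B_1$ and $\det B_2$ have the same sign. Use Lemma~\ref{lem:nilpotent} to write $B_2^{-1}JB_1=C_1\cdots C_r$ with nilpotent factors. Let $T$ be a large integer such that all matrices
$\frac Tp C_i$ are integral, and put
\[
 U:=(I+TC_1)\cdots(I+TC_r)\qquad\text{and}\qquad K:=T^{-r}B_2UB_1^{-1}.
\]
Then $U$ is integral, $U\equiv I\pmod p$ and $\det U=1$. Moreover, $\det K>0$ and $K=J+O(1/T)$. Here and below the hidden constants have $k^{O(1)}\beta$ bits, so a number $T$ of that length
is large enough.

Let $B$ consist of the first $k-1$ rows of $KB_1$ and the last row of $B_1$. Then $B=B_1+O(1/T)$. Next consider
\[
 B':=T^r\diag(1,\dots,1,\det K)\,BU^{-1}.
\]
Since $T^rB_1U^{-1}=K^{-1}B_2$, the first $k-1$ rows of $B'$ are those of $B_2$, and its last row is $e_k^T\adj(K)B_2$. As $\adj(J)=e_ke_k^T$, we get $B'=B_2+O(1/T)$. By
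Lemma~\ref{lem:perturb}, the systems
\[
 Bx\le b_1+\tfrac12\one,\;\;f_1^Tx\le\eta_1+\tfrac12\qquad\text{and}\qquad
 B'Ux\le b_2+\tfrac12\one,\;\;f_2^TUx\le\eta_2+\tfrac12
\]
define simplices with integer points $X_1$ and $U^{-1}X_2$. The rows of $B'U$ are positive multiples of the rows of $B$. So after scaling and renaming, the two systems read $Bx\le b_i$,
$f_i^Tx\le\eta_i$, with the same matrix $B$.

For a large number $M$, consider the $k+2$ inequalities
\[
 Bx\le(1-t)b_1+tb_2,\qquad f_1^Tx\le\eta_1+Mt,\qquad f_2^Tx\le\eta_2+M(1-t)
\]
in the variables $(x,t)$. Since the two simplices are bounded, we have $f_i^T=-\mu_i^TB$ with $\mu_i\ge0$. Hence the system implies
\[
 0\le\eta_1+\mu_1^Tb_1+t\big(M+\mu_1^T(b_2-b_1)\big),\qquad
 0\le\eta_2+\mu_2^Tb_2+(1-t)\big(M+\mu_2^T(b_1-b_2)\big).
\]
For large $M$ this forces $-1<t<2$, and then $x$ is bounded too. Also for large $M$, the inequality for $f_2$ is redundant at $t=0$, and the one for $f_1$ is redundant at $t=1$. So the integer
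points are as claimed. A number $M$ with $k^{O(1)}\beta$ bits suffices, and we finish by clearing denominators.
\end{proof}

\begin{corollary}\label{cor:store}
Let $k,p\ge2$ and $Y\subseteq\{0,\dots,p-1\}$ with $1\le|Y|\le2^{k-2}$. In time $(k^k\log p)^{O(1)}$ one can compute a $k$-simplex whose set $X$ of integer points satisfies
$\{x_1\bmod p\mid x\in X\}=Y$.
\end{corollary}

\begin{proof}
For $k=2$ and $Y=\{v\}$ take $x_1\ge v$, $x_2\ge0$, $x_1+x_2\le v$. For $k>2$, write $Y$ as a union of two nonempty sets of size at most $2^{k-3}$, and merge their simplices by Lemma~\ref{lem:glue}.
The matrix $U^{-1}$ does not change residues modulo $p$. The numbers have $k^{O(k)}\log p$ bits throughout.
\end{proof}

Now we turn this simplex into a bin packing instance.

\begin{lemma}\label{lem:reduction}
Let $d\ge7$, $p\ge2$ and $Y\subseteq\{0,\dots,p-1\}$ with $1\le|Y|\le2^{d-7}$, and let $h,\theta\in\Z_{\ge1}$. In time $(d^d\log(ph\theta))^{O(1)}$ one can compute $s\in(0,1]^d$ and $a\in\Z^d$ with
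$s^Ta=h+1$ such that the following are equivalent:
\begin{enumerate}
\item[(i)] $\theta$ is a sum of $h$ elements of $Y$, with repetitions allowed;
\item[(ii)] $a\ge0$, and the instance $(s,a)$ can be packed into $h+1$ bins.
\end{enumerate}
Moreover, a packing as in (ii) with $r$ different patterns yields a sum as in (i) with fewer than $r$ different terms.
\end{lemma}

\begin{proof}
Let $Ax\le b$ be the simplex from Corollary~\ref{cor:store} for $k:=d-5$. Consider the polytope of all $\xi=(x,\zeta,v,t)\in\R^{d-2}$ with
\[
 Ax\le b+Mt\one,\qquad-Mt\le x_1-p\zeta-v\le Mt,\qquad0\le v\le(p-1)(1-t).
\]
It has $k+5=d$ inequalities, and they imply $0\le t\le1$. On its integer points with $t=0$, the coordinate $v$ takes exactly the values in $Y$. For $t=1$ we have $v=0$. We choose $M$ so large that
$(-x,-\zeta,0,1)$ is feasible whenever $(x,\zeta,v,0)$ is a sum of $h$ feasible points with $t=0$. Then (i) holds if and only if $\xi^*:=(0,0,\theta,1)$ is a sum of exactly $h+1$ integer points of the polytope.
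Exactly one of these points has $t=1$, and the others provide the terms in (i).

The patterns will be the slack vectors of those points. Write the system as $\bar A\xi\le\bar b$, and use the Hermite normal form to write $\bar A=VH$, where $V\in\Z^{d\times d}$ is unimodular and $H$ vanishes
below the diagonal. Let $H_0\in\Z^{d\times(d-2)}$ have ones in the positions $(i+1,i)$ and zeros elsewhere. For a large even number $T$ set
\[
 A':=V(TH+H_0)\qquad\text{and}\qquad b':=T(\bar b+\tfrac12\one).
\]
By Lemma~\ref{lem:perturb}, the system $A'\xi\le b'$ defines a polytope with the same integer points, and all their slacks are positive. Rows $2,\dots,d-1$ of $TH+H_0$ form a triangular matrix with unit diagonal.
So $A'\xi$ is integral only if $\xi$ is. The left kernel of $A'$ has dimension two, and by boundedness it contains a strictly positive vector. Let $\pi,\rho\in\Z^d$ span this kernel, with $\pi\ge\one$. Then
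$\xi\mapsto b'-A'\xi$ is a bijection from the integer points of the polytope to
\[
 \mathcal{S}:=\big\{\sigma\in\Z^d_{\ge0}\;\big|\;\pi^T(\sigma-b')=\rho^T(\sigma-b')=0\big\}.
\]

We aggregate the two equations in the usual way. Let $w:=W\pi+\rho$ for an integer $W\ge2\|\rho\|_\infty$, so that $w\ge\frac W2\one$. Every $\sigma\in\Z^d_{\ge0}$ with $w^T\sigma=w^Tb'$ satisfies
$\|\sigma\|_1\le2(|\pi^Tb'|+|\rho^Tb'|)$. This bound does not depend on $W$, so we can choose $W$ larger than $|\rho^T(\sigma-b')|$ for all such $\sigma$. Then $W\pi^T(\sigma-b')=-\rho^T(\sigma-b')$ forces both sides
to vanish. Hence $\mathcal{S}=\{\sigma\in\Z^d_{\ge0}\mid w^T\sigma=w^Tb'\}$. Finally, set
\[
 s:=\frac{w}{w^Tb'}\qquad\text{and}\qquad a:=(h+1)b'-A'\xi^*.
\]
Since $\mathcal{S}$ contains a vector $\sigma\ge\one$, we have $s\in(0,1]^d$. Since $w^TA'=0$, we have $s^Ta=h+1$. So in a packing into $h+1$ bins, all bins are full, which means that their patterns lie in $\mathcal{S}$.
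As $A'$ is injective, $h+1$ slack vectors add up to $a$ if and only if the corresponding points add up to $\xi^*$. This proves the equivalence and the statement on patterns. All of $M$, $T$ and $W$ can be chosen with
$d^{O(d)}\log(ph)$ bits.
\end{proof}

Incidentally, the sizes $s_i$ are distinct. Otherwise we could exchange the items of one type for those of another, and obtain a vector in $\mathcal{S}$ with a zero entry.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For the first statement let $h:=2^{d-7}$ and $Y:=\{(h+1)^i\mid0\le i<h\}$, let $p:=(h+1)^h$, and let $\theta$ be the sum of all elements of $Y$. The instance from Lemma~\ref{lem:reduction} has $OPT=h+1$. Representations in
base $h+1$ are unique, so any $h$ elements of $Y$ with sum $\theta$ are pairwise different. Hence every optimum packing has more than $h$ different patterns.

For the second statement, take a 3-SAT formula, and let $h$ be the number of variables plus the number of clauses. By the sparsification lemma~\cite{IPZ01}, ETH excludes time $2^{o(h)}$. We use the textbook encoding by numbers in
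base $2h+2$. There is a \emph{selector} digit for each variable and each clause, and a \emph{counter} digit for each clause. For each literal, $Y$ contains the number that has a $1$ in the selector of its variable and in the counters of
the clauses containing it. For each clause, $Y$ contains the three numbers that have a $1$ in its selector and $0$, $1$ or $2$ in its counter. All other digits are zero. The target $\theta$ has all selectors equal to $1$ and all counters
equal to $3$. Adding $h$ of these numbers causes no carries, so the formula is satisfiable if and only if $\theta$ is a sum of $h$ elements of $Y$.

As $|Y|\le3h$, we can apply Lemma~\ref{lem:reduction} with $d:=\lceil\log(3h)\rceil+7$ and $p:=1+\max Y$. Then $2^d=O(h)$, and both the time for the reduction and $\log\Delta$ are bounded by $h^{O(\log\log h)}=2^{o(h)}$. An algorithm
with running time $2^{o(2^d)}(\log\Delta)^{O(1)}$ would therefore decide the formula in time $2^{o(h)}$.
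\end{proof}

\paragraph{Open problems.}
Theorems~\ref{thm:bp} and~\ref{thm:lower} differ by a factor of $d^2$ in the exponent. One factor $d$ comes from spending $d+1$ variables on each point of the support, and the other from branching on $N^{O(1)}$ hyperplanes per variable.
Can either be removed? We also do not know whether, for fixed $d$, a constant number of basis reductions suffices, or whether almost linear time is possible for the convex costs treated in~\cite{JOS26}.

\end{document}
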